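\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\tr}{tr}

\title{Which hyponormal operators have hypercyclic\\
perturbations of finite rank or trace class?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salas asked whether a finite rank perturbation of a hyponormal operator can be
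supercyclic, and Shkarin gave an example. We determine all hyponormal operators
without isolated spectral points for which this happens. They are exactly the
nonzero multiples of unitary operators with singular spectral measure and finite
multiplicity. For trace class perturbations the answer is the same, without the
condition on multiplicity. Every such unitary operator of multiplicity $m$ has
arbitrarily small perturbations of rank at most $m+1$ that are mixing and
frequently hypercyclic, and rank $m$ does not always suffice. This answers
Shkarin's question on mixing and two problems of Baranov and Lishanskii.
\end{abstract}

\section{Introduction}

Let $H$ be a separable infinite-dimensional complex Hilbert space. A bounded
operator $T$ on $H$ is \emph{hypercyclic} if some orbit $\{T^nx\}$ is dense, and
\emph{supercyclic} if the scalar multiples of some orbit are dense. It is
\emph{mixing} if, for all nonempty open sets $O_1,O_2$, the set $T^nO_1$ meets
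$O_2$ for all large $n$. It is \emph{frequently hypercyclic} if some orbit visits
every nonempty open set with positive lower density, and \emph{chaotic} if it is
hypercyclic and has a dense set of periodic points. An operator $S$ is
\emph{hyponormal} if $S^*S\ge SS^*$. A unitary operator is \emph{singular} if its
spectral measure is carried by a Lebesgue null subset of the unit circle $\T$.
The \emph{multiplicity} of a normal operator is the essential supremum of its
multiplicity function.

\subsection*{Previous results}
Normal operators are not supercyclic (Hilden and Wallen \cite{HW}), and neither
are hyponormal ones (Bourdon \cite{Bo}). Salas \cite{Sa2} asked whether a finite
rank perturbation of a hyponormal operator can be supercyclic. Shkarin \cite{Sh}
constructed a unitary operator with a hypercyclic perturbation of rank at most
two. He asked whether rank one is possible, and whether a finite rank
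perturbation of a hyponormal operator can be mixing. Grivaux \cite{Gr1} obtained
rank one, and Baranov and Lishanskii \cite{BL} gave another proof. Baranov,
Kapustin and Lishanskii \cite{BKL} showed that every perfect Carleson set (in
particular a null set) is the spectrum of such an example.

In all these papers the unitary operator is built together with its
perturbation. Baranov and Lishanskii \cite[Problems 1--3]{BL} asked which unitary
operators have a hypercyclic rank one perturbation, whether the spectrum can be
all of $\T$, and whether the spectral measure can be absolutely continuous or
singular continuous. The first question and the singular continuous case are
raised again in \cite{BKL}. I know of no earlier answer to these questions or to
the question on mixing.

\subsection*{New results}

\begin{theorem}[Classification]\label{T1}
Let $S$ be a hyponormal operator whose spectrum has no isolated points. The
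following are equivalent.
\begin{enumerate}
\item[(a)] $S+R$ is hypercyclic for some trace class operator $R$.
\item[(b)] There are operators $R$ of arbitrarily small trace norm such that
$S+R$ is mixing and frequently hypercyclic.
\item[(c)] $S$ is a singular unitary operator.
\end{enumerate}
The equivalence remains true if $R$ is required to have finite rank in (a) and
(b), and $S$ to have finite multiplicity in (c). In both versions, a supercyclic
perturbation exists if and only if a positive multiple of $S$ satisfies (c).
\end{theorem}

This is immediate from the next two theorems, because a normal operator without
isolated spectral points has spectrum equal to its essential spectrum
$\sigma_e$. The first theorem needs no hypothesis on the spectrum.

\begin{theorem}[Rigidity]\label{T2}
Let $S$ be hyponormal and let $T=S+R$ be supercyclic.
\begin{enumerate}
\item[(1)] If $R$ is Hilbert--Schmidt, then $S$ is normal.
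\item[(2)] If $R$ is of trace class, then $\sigma_e(S)\subset\rho\T$ for some
$\rho\ge0$, with $\rho=1$ if $T$ is hypercyclic. If $\rho>0$, the part of the
spectral measure of $S$ on $\rho\T$ is singular with respect to arc length.
\item[(3)] If $R$ has finite rank $r$, then $S$ has multiplicity at most $r+1$,
and at most $r$ if $T$ is hypercyclic.
\end{enumerate}
\end{theorem}

\begin{theorem}[Existence]\label{T3}
Let $U$ be a singular unitary operator of multiplicity $m\le\infty$ whose
spectrum $F$ has no isolated points. There are operators $R$ of arbitrarily small
trace norm, with $\rank R\le m+1$, such that $U+R$ is mixing and frequently
hypercyclic. One can take $\rank R\le m$ if
\begin{equation}\tag{$*$}
\text{the eigenvalues of $U$ together with the interior of $F$ in $\T$ are dense
in $F$.}
\end{equation}
If the roots of unity in $F$ that are not eigenvalues of $U$ are dense in $F$,
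then $U+R$ can also be made chaotic.
\end{theorem}

For finite $m$, the least rank of a hypercyclic perturbation of $U$ is therefore
$m$ or $m+1$. Both values occur: multiplication by $z$ on $L^2$ of the Cantor
measure needs rank two (Proposition~\ref{cantor}). We note some consequences.

\begin{itemize}
\item A unitary operator with spectrum $\T$ has a hypercyclic rank one
perturbation if and only if it is singular and of multiplicity one. The same holds
whenever the spectrum is perfect and $(*)$ holds. This solves Problem~2 of
\cite{BL}, and Problem~1 for this class.
\item Singular continuous spectral measures occur, while an absolutely continuous
part never does. This solves Problem~3 of \cite{BL}. For example, no trace class
perturbation of the bilateral shift is supercyclic.
\item Every perfect set $F\subset\T$ is the spectrum of a mixing rank one
perturbation of a unitary operator. This answers Shkarin's question on mixing.
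(Take $U$ diagonal with simple eigenvalues dense in $F$. Then $\sigma(U+R)=F$ by
Fredholm theory, since the adjoint of a hypercyclic operator has no eigenvalues.)
\end{itemize}

Two matters are not settled here. When the spectrum has isolated points, the
conditions of Theorem~\ref{T2} are necessary but not sufficient
(Section~\ref{sharp}). When $(*)$ fails, I have no general rule for deciding
between the ranks $m$ and $m+1$.

Theorem~\ref{T2} is proved in Sections~\ref{normal} and~\ref{spectrum}, and
Theorem~\ref{T3} in Sections~\ref{approx} and~\ref{construct}. For operators,
$\|\cdot\|_2$ denotes the Hilbert--Schmidt norm.

\section{Normality and multiplicity}\label{normal}

\begin{proof}[Proof of Theorem~\ref{T2}(1)]
We combine Voiculescu's proof of the Berger--Shaw inequality \cite{Vo} with
Ansari's theorem \cite{An}: a supercyclic vector $x$ for $T$ is supercyclic for
every power $T^n$. Note that a supercyclic operator on $H$ has dense range.

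Fix $n$, put $\omega=e^{2\pi i/n}$ and $\tilde T=\bigoplus_{j<n}\omega^jT$, and
define $\tilde S,\tilde R$ in the same way. For a polynomial
$p(z)=\sum_{k<n}z^kp_k(z^n)$,
\[
p(\tilde T)(x,\dots,x)=\Big(\sum_{k<n}\omega^{jk}\,T^kp_k(T^n)x\Big)_{j<n}.
\]
The vectors $T^kp_k(T^n)x$ range independently over dense sets, and the matrix
$(\omega^{jk})$ is invertible. Hence $(x,\dots,x)$ is cyclic for $\tilde T$.

Let $P_l$ be the orthogonal projection onto the span of the first $l$ vectors of
its orbit. Then $P_l\uparrow I$, so $\|(I-P_l)\tilde R\|_2\to0$. The operator
$(I-P_l)\tilde TP_l$ has rank at most one. Therefore
\[
\tr P_l(\tilde S^*\tilde S-\tilde S\tilde S^*)P_l
=\|\tilde SP_l\|_2^2-\|P_l\tilde S\|_2^2
\le\|(I-P_l)\tilde SP_l\|_2^2\le(\|T\|+o(1))^2 .
\]
Thus $n\tr(S^*S-SS^*)\le\|T\|^2$ for every $n$, and the positive operator
$S^*S-SS^*$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(3)]
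By (1), $S$ is normal. Let $H_0$ be the smallest reducing subspace for $S$ that
contains $\ran R$. The multiplicity of $S|H_0$ is at most $r$. The orthogonal
projection $P$ onto $H_0^\perp$ satisfies $PT=SP$. So the normal operator
$S|H_0^\perp$ is supercyclic, and $\dim H_0^\perp\le1$ by \cite{HW}. If $T$ is
hypercyclic, then $S|H_0^\perp$ has a dense orbit, which forces
$H_0^\perp=\{0\}$.
\end{proof}

\section{The spectrum: proof of Theorem~\ref{T2}(2)}\label{spectrum}

In this section $N$ is normal with spectral measure $E$, and $T=N+R$ with $R$ of
trace class. Write $R=AB$, where $A:\ell^2\to H$ and $B:H\to\ell^2$ are
Hilbert--Schmidt and $B$ has dense range. Here $\ell^2$ is taken over a finite or
countable set and has basis $(e_i)$. By the Cauchy--Schwarz inequality, the
Hilbert space valued measures
\begin{equation}\label{var}
BE(\cdot)x,\qquad A^*E(\cdot)x,\qquad BE(\cdot)A
\end{equation}
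have total variation at most $\|B\|_2\|x\|$, $\|A\|_2\|x\|$ and $\|B\|_2\|A\|_2$
respectively. The last measure takes values in the Hilbert--Schmidt class.

We use the standard Gaussian extension of weak type inequalities.

\begin{lemma}\label{gauss}
Let $\eta$ be a finite positive measure. Let $\cC$ be a linear map from a vector
space of complex measures to $\eta$-measurable functions, such that
$\eta(|\cC\nu|>s)\le C\|\nu\|/s$ for all $s>0$. If $\nu=(\nu_i)$ is an
$\ell^2$-valued measure of total variation $\|\nu\|$ with coordinates in this
space, then
\[
\eta\Big(\sum_i|\cC\nu_i|^2>s^2\Big)\le eC\|\nu\|/s .
\]
\end{lemma}

\begin{proof}
It suffices to treat finitely many coordinates. Let $g_i$ be independent standard
complex Gaussian variables. Then $\mathbb E\|\sum g_i\nu_i\|\le\|\nu\|$. At a
point where $\sum|\cC\nu_i|^2>s^2$, we have $|\sum g_i\cC\nu_i|>s$ with
probability at least $1/e$. Apply Fubini's theorem.
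\end{proof}

\subsection{Vectors with small local spectrum}

Let $\gamma$ denote analytic capacity, extended to Borel sets by taking the
supremum over compact subsets. Let $dm_2$ denote area and $\D$ the open unit disc.
We quote two results, in which all constants are absolute.

\smallskip\noindent
\textbf{Tolsa} (\cite{To1}; \cite[Chapters 2, 4 and 6]{To2}). For Borel sets,
$\gamma(Z_1\cup Z_2)\le C(\gamma(Z_1)+\gamma(Z_2))$. Every compact set $Z$ carries
a positive measure $\eta$ of mass at least $\gamma(Z)/C$ such that
\begin{equation}\label{weak}
\eta\Big\{\lambda:\Big|\sum_j\frac{c_j}{t_j-\lambda}\Big|>s\Big\}
\le\frac Cs\sum_j|c_j|
\end{equation}
for all $s>0$ and all finite sums with $t_j\notin Z$.

\smallskip\noindent
\textbf{Aleman, Richter and Sundberg} (\cite[Lemma B]{ARS}). There is $\eps_0>0$
such that, if $Z\subset\D$ and $\gamma(Z)<\eps_0$, then
$|p(0)|\le C\int_{\D\setminus Z}|p|\,dm_2$ for all polynomials $p$.

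\smallskip
A disc of radius $c$ has analytic capacity $c$. We can therefore fix $c\in(0,1)$
such that, for Borel sets $Z\subset\D$ and polynomials $p$,
\begin{equation}\label{ars}
\gamma(Z)<c\quad\Longrightarrow\quad
|p(0)|\le C\int_{\{c<|\lambda|<1\}\setminus Z}|p|\,dm_2 .
\end{equation}

\begin{proposition}\label{local}
For every $\lambda_0\in\sigma_e(N)$ and $s_0>0$ there is $y\ne0$ such that
$\|(T-\lambda_0)^jy\|=O(s_0^{\,j})$.
\end{proposition}

In their work on the invariant subspace problem, Guo, Jiang, Wang and Zhu
\cite{GJWZ} obtain vectors of this kind for discs that meet $\sigma(N)$ in a set
of positive analytic capacity. They also use the two quoted results and Gaussian
averaging. The proof below works with finite spectra and needs no capacity
assumption.

\begin{proof}
After an affine change of $N$ and $T$ we may assume $\lambda_0=0$ and $s_0=2$. Let
$N_k=\varphi_k(N)$, where $\varphi_k$ is a simple Borel function with
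$|\varphi_k(z)-z|\le1/k$ on $\sigma(N)$. Put
\[
T_k=N_k+AB,\qquad M_k(\lambda)=B(N_k-\lambda)^{-1}A .
\]
The bounds for \eqref{var} hold for the spectral measure of $N_k$ as well. Let
$Z(k,\delta)$ be the open set of those $\lambda\in\D\setminus\sigma(N_k)$ for
which $\|u+M_k(\lambda)u\|<\delta$ for some unit vector $u$.

Along a sequence $k\to\infty$ we shall find vectors $y_j^k$, $j\ge0$, such that
\begin{equation}\label{goal}
\sup_{j,k}2^{-j}\|y^k_j\|<\infty,\qquad T_ky_j^k-y_{j+1}^k\to0,\qquad
\text{no subsequence of $y_0^k$ is weakly null.}
\end{equation}
Since $T_k\to T$ in norm, weak limits along a diagonal subsequence then satisfy
$Ty_j=y_{j+1}$, and $y=y_0$ is the required vector.

\smallskip
\emph{Case 1: for some $\delta>0$, $\gamma(Z(k,\delta))<c$ for infinitely many
$k$.} For these $k$ put
\[
\Omega_k=\{c<|\lambda|<1\}\setminus\big(Z(k,\delta)\cup\sigma(N_k)\big).
\]
By \eqref{ars} and the Hahn--Banach theorem there is a function $w_k$ on
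$\Omega_k$ with $|w_k|\le C$ and $\int pw_k\,dm_2=p(0)$ for all polynomials $p$.
Since $M_k(\lambda)$ is compact, $I+M_k(\lambda)$ is invertible on $\Omega_k$, with
inverse of norm at most $1/\delta$.

Let $0<\tau<c/4$. The range of $E(\{|z|<\tau\})$ is infinite-dimensional and $B$ is
compact, so this range contains a unit vector $x$ with $\|Bx\|<\tau$. For
$k>1/\tau$ and $\lambda\in\Omega_k$ we have
$(N_k-\lambda)^{-1}x=-x/\lambda+O(\tau)$. Here and below the implied constants do
not depend on $\tau,k,\lambda,j$. Put
\[
u(\lambda)=(I+M_k(\lambda))^{-1}B(N_k-\lambda)^{-1}x,\qquad
v(\lambda)=(N_k-\lambda)^{-1}(x-Au(\lambda)).
\]
Then $u(\lambda)=O(\tau)$ and $(T_k-\lambda)v(\lambda)=x$. Define
\[
y_j^k=-\int\lambda^{j+1}v(\lambda)w_k(\lambda)\,dm_2 .
\]
Since $\int\lambda^{j+1}w_k\,dm_2=0$, we have $T_ky_j^k=y_{j+1}^k$. By \eqref{var}
and the bound $\int_\D|t-\lambda|^{-1}dm_2(\lambda)\le2\pi$,
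\[
\int_{\Omega_k}|\langle(N_k-\lambda)^{-1}Au(\lambda),f\rangle|\,dm_2
\le2\pi\|A\|_2\|f\|\sup\|u\|\qquad(f\in H).
\]
Hence $y_j^k=x\int\lambda^jw_k\,dm_2+O(\tau)$. These vectors are uniformly bounded,
and $y_0^k=x+O(\tau)$. Fixing $\tau$ small gives \eqref{goal}.

\smallskip
\emph{Case 2: there are $k\to\infty$ and $\delta=\delta_k\to0$ with
$\gamma(Z(k,\delta))\ge c$.} All constants below are independent of $k$. Choose
a measure $\eta$ on a compact subset of $Z(k,\delta)$ that satisfies \eqref{weak}
and has a fixed mass $c_1>0$. By compactness there is a simple Borel function
$u(\lambda)$ on this set, with unit vectors as values, such that
$\|u+M_ku\|<\delta$. The bounded function
$v(\lambda)=(N_k-\lambda)^{-1}Au(\lambda)$ satisfies
\begin{equation}\label{almost}
\|Bv+u\|<\delta,\qquad\|(T_k-\lambda)v\|\le\|A\|\delta,\qquad
\eta(|\langle v,f\rangle|>s)\le C\|f\|/s\quad(f\in H).
\end{equation}
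The last inequality follows from Lemma~\ref{gauss} and \eqref{var}.

Let $P$ be the projection onto the first $d$ coordinates of $\ell^2$. By
Lemma~\ref{gauss},
\[
\eta\big(\|(I-P)M_k\|>1/4\big)\le C\|(I-P)B\|_2\|A\|_2 .
\]
Fix $d$ so that this is at most $c_1/2$. For $\delta<1/4$ we have
$\|Pu\|\ge1/2$ outside the exceptional set. So there are an index $i\le d$ and a
set $X$ with $\eta(X)\ge2c_2$, where $c_2=c_1/(4d)$, on which
$|u_i|\ge\kappa:=1/(2\sqrt d)$. Multiplying $u$ by a unimodular function, we may
assume $u_i\ge\kappa$ on $X$.

We now dualize the weak type inequality, in the manner of Davie and \O ksendal.
For a finitely supported sequence $f=(f_j)$ in $H$ with $\sum\|f_j\|\le1$, put
\[
L_f(\lambda)=\sum_j(\lambda/2)^j\langle v(\lambda),f_j\rangle .
\]
If $|L_f|>s$, then $|\langle v,f_j\rangle|>s/2$ for some $j$. Hence
$\eta(|L_f|>s)\le2C/s$. Fix $s=2C/c_2$ and consider the weak$^*$ compact convex set
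\[
\mathcal W=\Big\{w\in L^\infty(\eta):\ 0\le w\le1_X,\ \int w\,d\eta\ge c_2\Big\}.
\]
For each $f$, the indicator $w$ of $X\cap\{|L_f|\le s\}$ lies in $\mathcal W$ and
satisfies $\operatorname{Re}\int L_fw\,d\eta\le sc_1$. By the minimax theorem, a
single $w\in\mathcal W$ satisfies this inequality for all $f$. Thus the vectors
$y_j^k=\int\lambda^jvw\,d\eta$ obey $\|y_j^k\|\le sc_12^j$. By \eqref{almost},
$T_ky_j^k-y_{j+1}^k=O(\delta)$, and $\|By_0^k\|\ge(\kappa-\delta)c_2$ once
$\delta<\kappa$. Since $B$ is compact, \eqref{goal} follows.
\end{proof}

\subsection{The essential spectrum lies on a circle}

Apply Proposition~\ref{local} to $T^*=N^*+R^*$, a point $\lambda\in\sigma_e(N^*)$
and a radius $s>0$. The resulting vector $y$ satisfies
$\|T^{*n}y\|\le C(|\lambda|+s)^n$ by the binomial formula. If $s<|\lambda|$, the
vectors
\[
y_{-n}=\sum_{j\ge0}\binom{-n}{j}\lambda^{-n-j}(T^*-\lambda)^jy
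\]
satisfy $T^{*n}y_{-n}=y$ and $\|y_{-n}\|\le C(|\lambda|-s)^{-n}$. So for every $x$,
\begin{equation}\label{growth}
|\langle T^nx,y\rangle|\le C(|\lambda|+s)^n\|x\|,\qquad
C\|T^nx\|\ge(|\lambda|-s)^n|\langle x,y\rangle|,
\end{equation}
the second inequality holding when $s<|\lambda|$.

Let $T$ be hypercyclic. Its hypercyclic vectors are dense, so one of them has
$\langle x,y\rangle\ne0$. For small $s$, the first inequality excludes
$|\lambda|<1$ and the second excludes $|\lambda|>1$.

Let $T$ be supercyclic, and suppose that $\lambda,\lambda'\in\sigma_e(N^*)$ satisfy
$|\lambda|+s<|\lambda'|-s$ for some $s>0$. Let $y,y'$ be the corresponding vectors,
and choose a supercyclic vector $x$ with $\langle x,y'\rangle\ne0$. By
\eqref{growth}, $|\langle T^nx,y\rangle|/\|T^nx\|\to0$. But $y=\lim c_kT^{n_k}x$
for some scalars $c_k$ and some $n_k\to\infty$, and along $n_k$ this ratio tends
to $\|y\|$. So all points of $\sigma_e(N)$ have the same modulus $\rho$.

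\subsection{There is no absolutely continuous part}

Let $T$ be supercyclic and $\rho>0$. By scaling we may take $\rho=1$. Suppose that
$E|\T$ has a nonzero absolutely continuous part. Then there is a nonzero bounded
operator $J_0:H\to L^2(\T)$ with $J_0Nx=\lambda J_0x$, where $\lambda$ now denotes
the variable on $\T$.

For a complex measure $\nu$ on $\sigma(N)$ define
\[
\cC\nu(\lambda)=\lim_{t\downarrow1}\int_{|z|\le1}\frac{d\nu(z)}{z-t\lambda}
+\lim_{t\uparrow1}\int_{|z|>1}\frac{d\nu(z)}{z-t\lambda}.
\]
Each integral is unchanged if the corresponding part of $\nu$ is swept onto $\T$
by harmonic measure. By Kolmogorov's theorem, the limits exist a.e.\ and $\cC$
satisfies the hypothesis of Lemma~\ref{gauss} for arc length. Also
$\cC(z\nu)=\lambda\,\cC\nu+\nu(\C)$.

Put $\Phi x=\cC(BE(\cdot)x)$ and $M=\cC(BE(\cdot)A)$, computed coordinatewise. By
Lemma~\ref{gauss}, $\Phi$ is a continuous linear map from $H$ to the measurable
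$\ell^2$-valued functions with convergence in measure, and $M(\lambda)$ is
Hilbert--Schmidt a.e. The row $\alpha(\lambda)=(J_0Ae_i(\lambda))_i$ lies in
$\ell^2$ a.e. The identities $\Phi Au=Mu$ and $J_0Au=\alpha u$ hold for basis
vectors $u$, and hence for all $u$. Therefore
\[
\Phi Nx=\lambda\Phi x+Bx,\qquad \Phi Tx=\lambda\Phi x+(I+M)Bx,\qquad
J_0Tx=\lambda J_0x+\alpha Bx .
\]

For a.e.\ $\lambda$, the map $(q,w)\mapsto q\alpha(\lambda)+w(I+M(\lambda))$ from
$\C\oplus\ell^2$ to $\ell^2$ (row vectors) is Fredholm of index one. Choose a
nonzero element $(q(\lambda),w(\lambda))$ of its kernel measurably, for instance
the first nonzero orthogonal projection of a basis vector onto the kernel. Then
\[
Jx=qJ_0x+w\Phi x
\]
is linear, is continuous for convergence in measure, and satisfies
$JTx=\lambda Jx$.

The map $J$ is not zero. Indeed, $JNx-\lambda Jx=wBx$ and $B$ has dense range. So
$J=0$ would give $w=0$ a.e., hence $q\ne0$ a.e., hence $J_0=0$.

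Let $x$ be a supercyclic vector. Then $Jx\neq0$, since otherwise $J$ would vanish
on a dense set. Write $x+Tx=\lim c_kT^{n_k}x$. Then
$|c_k|\,|Jx|\to|1+\lambda|\,|Jx|$ in measure. So $|1+\lambda|$ is constant on a
subset of $\T$ of positive measure, which is absurd. This completes the proof of
Theorem~\ref{T2}. \qed

\section{Rational functions with small residues}\label{approx}

Fix a perfect set $F\subset\T$. Let $\cR$ be the set of rational functions
\[
g(z)=1+\sum_j\frac{d_j}{z-\lambda_j}\qquad(\lambda_j\in F\text{ distinct}),
\]
and put $[g]=\sum|d_j|$. At distance at least $d$ from the poles we have
$|g-1|\le[g]/d$. Consequently, if the pole sets of $g,h\in\cR$ are at distance at
least $d>0$, then $gh\in\cR$ and
\begin{equation}\label{prod}
[gh]\le[g]+[h]+2[g][h]/d .
\end{equation}

Call a compact set $K\subset F$ \emph{negligible} if it is nowhere dense in $F$ and,
for every $\eps>0$, there is $g\in\cR$ with $[g]<\eps$ and $|g|<\eps$ on $K$.
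Approximation with small coefficients goes back to S.~Ya.~Havinson. The difficulty
here is that the poles must lie in $F$, which may be very thin.

\begin{lemma}\label{easy}
\begin{enumerate}
\item[(i)] In the definition, the poles can be taken in any prescribed
neighbourhood of $K$.
\item[(ii)] Points of $F$, closed subsets of negligible sets, and unions of two
disjoint negligible sets are negligible.
\item[(iii)] A compact Lebesgue null set $K$ in the interior of $F$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Deleting the terms whose poles are at distance at least $d$ from $K$ changes
$g$ on $K$ by at most $[g]/d$.

(ii) For a point $t$ use $(z-t)/(z-\lambda)$ with $\lambda\in F\setminus\{t\}$
close to $t$. For a union, multiply the two functions and use (i) and \eqref{prod}.

(iii) Otherwise, for some $\eps>0$, the constant $-1$ lies outside the closure in
$C(K)$ of the balanced convex set of sums $\sum d_j/(z-\lambda_j)$ with
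$\lambda_j\in F\setminus K$ and $\sum|d_j|<\eps$. The Hahn--Banach theorem gives a
measure $\nu\ne0$ on $K$ whose Cauchy transform is bounded on $F\setminus K$, and
hence on $\T\setminus K$. This transform is in $H^p$, $p<1$, on both sides of $\T$,
so it is bounded by Smirnov's theorem. Thus the Fourier coefficients of $\nu$ are
square summable, which is impossible for a nonzero measure on a null set.
\end{proof}

\begin{proposition}\label{negl}
Let $\mu$ be a finite positive singular measure on $F$. Every Borel set
$\Omega\subset F$ contains negligible sets $K$ with $\mu(\Omega\setminus K)$
arbitrarily small.
\end{proposition}

\begin{proof}
We shall make $\log|g|$ perform a symmetric random walk while $[g]$ stays small.
In Steps 1 and 2, $\sigma$ is an arbitrary nonatomic singular probability measure
on $F$. Put $c_0=\frac12\log\frac32$.

\smallskip
\emph{Step 1. For $0<\delta<1$ there is $h$ with $h^{\pm1}\in\cR$, with all zeros
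and poles in $\supp\sigma$, such that $[h^{\pm1}]<\delta$ and
$\sigma\big(\big|\log|h|\big|\ge c_0\big)\ge1/12$.}

Choose finitely many disjoint closed arcs $I_j$ of total length less than $\delta$,
with $\sigma(I_j)>0$ and $\sum\sigma(I_j)\ge1/2$. Shortening them, we may assume
that the counterclockwise endpoint $y_j$ of $I_j$ is in $\supp\sigma$. Choose $x_j$
independently at random with law $\sigma_j=\sigma|I_j/\sigma(I_j)$, and put
\[
h(z)=\prod_j\frac{z-x_j}{z-y_j}=1+\sum_j\frac{d_j}{z-y_j}.
\]
Let $l_j$ be the length of the arc from $x_j$ to $y_j$, and let $l=\sum l_j$. For
$z\in\T$ outside this arc, $(z-x_j)/(z-y_j)$ has argument $-l_j/2$. The number
$1-x_j/y_j$ has argument $\pi/2-l_j/2$. So all the numbers $d_j/y_j$ have the same
argument $\pi/2-l/2$, and
\[
[h]=\Big|\sum_jd_j/y_j\Big|=|1-h(0)|=|1-e^{-il}|<\delta .
\]
In the same way $[1/h]<\delta$.

Among any three distinct points of $I_j$ there is one whose distances to the other
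two have ratio at least $3/2$, namely the extreme point next to the shorter gap.
So if $z,x,x'$ are independent with law $\sigma_j$, then
\[
\mathbb P\big(\big|\log|z-x|-\log|z-x'|\big|<2c_0\big)\le2/3 .
\]
Fix the points $x_k$ with $k\ne j$, and let $q(z)$ be the probability, with respect
to $x_j$, that $|\log|h(z)||<c_0$. Taking two independent copies of $x_j$ gives
$\int q^2d\sigma_j\le2/3$, and hence $\int q\,d\sigma_j\le5/6$. So the expectation
of $\sigma(|\log|h||\ge c_0)$ is at least $1/12$, and some choice of the $x_j$
works.

\smallskip
\emph{Step 2. For $0<\eps<1$ there is $g\in\cR$ with poles in $\supp\sigma$ such
that $[g]<\eps$ and $\sigma(|g|<\eps)>1/3$.}

Fix a large integer $L$. We choose $h_1,h_2,\dots$ successively so that all the
products $\prod h_i^{\pm1}$ lie in $\cR$ and have $[\,\cdot\,]<\eps$. Let $k(z)$ be
the number of functions chosen so far with $|\log|h_i(z)||\ge c_0$. If
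$\sigma(k<L)>1/10$, take a compact subset of $\{k<L\}$ of measure greater than
$1/10$ that avoids all previous zeros and poles. Obtain the next function by
applying Step~1 to the normalized restriction of $\sigma$ to this set. By
\eqref{prod}, the condition on the products persists if $\delta$ is small enough.
Each such step increases $\int\min(k,L)\,d\sigma$ by at least $1/120$. So the
process stops, and then $\sigma(k\ge L)\ge9/10$.

Let $g=\prod h_i^{\pm1}$ with independent fair signs. Let $z$ be a point with
$k(z)\ge L$ that is not a zero or a pole. Then $\log|g(z)|$ is a sum of real numbers
with random signs, at least $L$ of which have modulus at least $c_0$. By the
Littlewood--Offord inequality of Erd\H os \cite{Er}, such a sum lies in a given open
interval of length $2c_0$ with probability at most $L^{-1/2}$. If $L$ is large in
terms of $\eps$, it follows that
$\mathbb P(\eps\le|g(z)|\le1/\eps)\le1/10$. By symmetry,
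$\mathbb P(|g(z)|<\eps)\ge9/20$. Since $\frac9{20}\cdot\frac9{10}>\frac13$, some
choice of signs works.

\smallskip
\emph{Step 3.} By Lemma~\ref{easy}(ii), finitely many atoms can be added to a
negligible set. So we may assume that $\mu$ is nonatomic.

Fix $\eps>0$. Suppose that $g\in\cR$, $[g]<\eps$, and $|g|<\eps$ on a compact set
$X\subset F$; we start with $g=1$ and $X=\emptyset$. If $\mu(F\setminus X)>0$,
choose a compact set $X'\subset F\setminus X$ that avoids the poles of $g$ and has
$\mu(X')\ge\mu(F\setminus X)/2$. Apply Step~2 to the normalized restriction of $\mu$
to $X'$, with a very small parameter, and call the result $h$. Then $[gh]<\eps$ by
\eqref{prod}. Moreover $|gh|<\eps$ on $X$, where $h$ is close to $1$, and on a
compact subset of $X'$ of measure at least $\mu(X')/3$, because $g$ is bounded on
$X'$. The measure of the remaining set has been multiplied by at most $5/6$.

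By iteration, for every $\eps>0$ there is $g\in\cR$ with $[g]<\eps$ and
$\mu(|g|\ge\eps)<\eps$. Take such functions $g_n$ for parameters $\eps_n$ with
small sum. Let $K$ be a compact subset of $\Omega\cap\bigcap_n\{|g_n|<\eps_n\}$ of
nearly full measure that omits a countable dense subset of $F$. Then $K$ is
negligible.
\end{proof}

\section{The construction: proof of Theorem~\ref{T3}}\label{construct}

Until Section~\ref{inf} we assume $m<\infty$. Realize $U$ as multiplication by $x$ on
\[
H=\int^\oplus\C^{n(x)}\,d\mu(x),\qquad1\le n(x)\le m,
\]
where $\mu$ is a singular probability measure with support $F$. Put $r=m$ if $(*)$
holds and $r=m+1$ otherwise. In this section constants $C$ depend only on $r$. We
write $|\cdot|$ for the Hilbert--Schmidt norm of a matrix and $\|\cdot\|$ for the
corresponding norm in $L^2(\mu)$.

Square integrable matrix functions $a(x):\C^r\to\C^{n(x)}$ and
$b(x):\C^{n(x)}\to\C^r$ define operators
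\[
Au=a(\cdot)u,\qquad Bf=\int bf\,d\mu .
\]
Our perturbation will be $R=AB$. Its eigenvectors will come from zeros of the
\emph{transfer function}
\[
W(z)=I+\int\frac{b(x)a(x)}{x-z}\,d\mu(x),
\]
which we build as a product of simple factors.

\subsection{Good systems}

A \emph{system} is a triple $(K,a,b)$ such that $K\subset F$ is compact and nowhere
dense in $F$, the functions $a,b$ are as above and vanish off $K$, and $a(x)$ is
surjective for a.e.\ $x\in K$. Its transfer function is analytic on the connected
set $\C\setminus K$, and $W(\infty)=I$. Put
\[
\Sigma=K\cup\{z\notin K:\det W(z)=0\}.
\]
The set $\Sigma$ is compact, and its points outside $K$ are isolated. So if
$\Sigma\subset F$, then $\Sigma$ is nowhere dense in $F$.

Let $G$ be a rational $r\times r$ matrix function, bounded at infinity, with simple
poles in $F\setminus K$. Define
\[
\cost(G)=\|aG\|^2+\sum_\lambda|W(\lambda)\Res_\lambda G| .
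\]
The cost varies continuously when the poles are moved slightly and the residues are
kept fixed. We call the system \emph{good} if
\begin{itemize}
\item $\Sigma\subset F$ and $\mu(\Sigma\setminus K)=0$;
\item for every open set $O\supset\Sigma$ there are such functions $G$ of
arbitrarily small cost, with $G(\infty)=I$ and all poles in $O$.
\end{itemize}

\begin{lemma}\label{crit}
Let $(K,a,b)$ be a system, and let $T_K$ be the restriction of $U+AB$ to the
functions vanishing off $K$. Then $\Sigma=K\cup\sigma(T_K)$. If $T_K$ is similar to
a unitary operator, $\Sigma$ is negligible and $\mu(\Sigma\setminus K)=0$, then the
system is good. In particular, every system with $K$ negligible and $b=0$ is good.
\end{lemma}

\begin{proof}
Work on the space of functions vanishing off $K$. For $z\notin K$ we have
$W(z)=I+B(U-z)^{-1}A$. So $T_K-z$ is invertible if and only if $W(z)$ is, and then
\[
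(T_K-z)^{-1}A=(U-z)^{-1}AW(z)^{-1}.
\]
By Lemma~\ref{easy}(i), choose $g=1+\sum d_j/(z-\lambda_j)\in\cR$ with poles in
$O\setminus\Sigma$, such that $[g]$ and $\sup_\Sigma|g|$ are small. Put
\[
G(z)=I+\sum_j\frac{d_jW(\lambda_j)^{-1}}{z-\lambda_j}.
\]
Then $aGu=g(T_K)Au$ for $u\in\C^r$. This is small, because $T_K$ is similar to a
unitary operator with spectrum in $\Sigma$. The residues contribute $\sqrt r\,[g]$
to the cost.
\end{proof}

The next lemma uses the classical cascade connection of linear systems. Primes do
not denote derivatives.

\begin{lemma}\label{cascade}
Let $(K,a,b)$ and $(K',a',b')$ be good systems with $K'\cap\Sigma=\emptyset$. Then
\[
\tilde K=K\cup K',\qquad\tilde a=a+a'W,\qquad\tilde b=W'b+b'
\]
define a good system with transfer function $W'W$. We call it their \emph{product}.
\end{lemma}

\begin{proof}
On $K'$ the matrix $W$ is bounded and invertible, and on $K$ the matrix $W'$ is
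bounded. So this is a system. The identity
\[
\frac1{(y-z)(x-z)}=\frac1{(y-x)(x-z)}+\frac1{(x-y)(y-z)}
\]
shows that its transfer function is $W'W$. Hence $\tilde\Sigma=\Sigma\cup\Sigma'$,
and the first condition for goodness holds.

Let $O\supset\tilde\Sigma$ be open. Choose $G'$ of small cost for the second system,
with $G'(\infty)=I$ and poles in $O$. Since $\Sigma$ is nowhere dense in $F$, we may
move these poles off $\Sigma$. Let $X$ be the union of $K'$ and the poles of $G'$.
Choose an open set $O_1$ with $\Sigma\subset O_1\subset O$ and
$\overline{O_1}\cap X=\emptyset$. For the first system choose $G_k$ with
$G_k(\infty)=I$, poles in $O_1$, and cost tending to zero. By partial fractions,
\[
W(z)G_k(z)=I+\int\frac{b(x)a(x)G_k(x)}{x-z}\,d\mu(x)
+\sum_\lambda\frac{W(\lambda)\Res_\lambda G_k}{z-\lambda}.
\]
So $WG_k\to I$ uniformly on $X$. The cost of $G_kG'$ for the product system is
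\begin{multline*}
\|aG_kG'\|^2+\sum_{\lambda}\big|W'(\lambda)W(\lambda)(\Res_\lambda G_k)G'(\lambda)\big|\\
+\|a'WG_kG'\|^2+\sum_\zeta\big|W'(\zeta)W(\zeta)G_k(\zeta)\Res_\zeta G'\big| ,
\end{multline*}
where $\lambda$ runs over the poles of $G_k$ and $\zeta$ over those of $G'$. The
first two terms tend to zero, since $W'$ and $G'$ are bounded on $O_1$. The sum of
the last two tends to the cost of $G'$ for the second system.
\end{proof}

\subsection{Creating one zero}

\begin{lemma}\label{block}
Let $\lambda\in F$ with $\mu(\{\lambda\})=0$, let $v\in\C^r\setminus\{0\}$, and let
$\beta>0$. For some arbitrarily small values of $\delta>0$ there is a good system
$(K',a',b')$ such that
\[
K'\subset\{\delta/2\le|x-\lambda|\le2\delta\},\qquad\|b'\|\le\beta,\qquad
\|a'\|\le C\delta/\beta,\qquad W'(\lambda)v=0 .
\]
In particular, $|W'(z)-I|\le C\delta/\dist(z,K')$.
\end{lemma}

\begin{proof}
Choose $t\in F\setminus\{\lambda\}$ close to $\lambda$ as follows, and put
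$\delta=|t-\lambda|$.
\begin{enumerate}
\item[(i)] If $\lambda$ is a limit of atoms of $\mu$, let $t$ be an atom.
\item[(ii)] Otherwise, if $\lambda$ is a limit of interior points of $F$, let $t$ be
an interior point.
\item[(iii)] Otherwise let $t$ be arbitrary. In this case $(*)$ fails, so $r=m+1$.
\end{enumerate}
Put $p=1$ in cases (i) and (ii), and $p=2$ in case (iii). Thus $p+m-1\le r$.

In case (i) let $K'=\Gamma=\{t\}$. In the other cases let $\Gamma$ be a closed arc
centred at $t$, of length less than $\delta/2$, that contains no atoms. In case (ii)
take $\Gamma$ inside the interior of $F$. By Proposition~\ref{negl}, choose a
negligible Lebesgue null set $K'\subset\Gamma$ of positive $\mu$-measure on which
$n(x)$ is constant. We may assume that $K'=\supp(\mu|K')$. In all cases let $k$ be
the value of $n(x)$ on $K'$.

Let $U_0$ be multiplication by $x$ on the scalar space $L^2(\mu|K')$. Let $s$ be the
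first point of $K'$ in the counterclockwise order of $\Gamma$, and put
$\phi(z)=i(s-z)/(s+z)$, so that $\phi(se^{i\theta})=\tan(\theta/2)$. Then
\[
Q=\phi(U_0)\ge0,\qquad q=\phi(\lambda)\in\mathbb R\setminus[0,\|Q\|],\qquad
\|Q\|+|q|\le C\delta .
\]
We now choose a unit vector $e\in L^2(\mu|K')$ that is nonzero a.e., and a
self-adjoint operator $Q_1$ on $e^\perp$. Let $P$ denote the projection onto
$e^\perp$.

In cases (i) and (ii), let $e$ be constant and $Q_1=PQ|e^\perp$. (In case (i),
$e^\perp=\{0\}$.)

In case (iii) this choice could create spectrum outside $F$, and we proceed
differently. The operator $Q$ is injective and $0\in\sigma(Q)$, so there is
$f\notin\ran Q^{1/2}$. Let $e$ be the normalization of $|f|+1$. Then
$e\notin\ran Q^{1/2}$, since $Q^{1/2}$ is a multiplication operator. The operator
$Y=Q^{1/2}|e^\perp$ and its adjoint $PQ^{1/2}$ are therefore both injective. So in
the polar decomposition $Y=V|Y|$, the map $V:e^\perp\to L^2(\mu|K')$ is unitary. Put
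$Q_1=V^*QV$. Then $\sigma(Q_1)=\sigma(Q)$. Since $Q-YY^*$ has rank one and
$V^*YY^*V=Y^*Y=PQ|e^\perp$, the operator $Q_1-PQ|e^\perp$ has rank one.

In all cases define, on $e^\perp\oplus\C e$,
\[
Q_2=\begin{pmatrix}Q_1&PQe\\0&q\end{pmatrix},\qquad
T_0=\phi^{-1}(Q_2)=s(I+iQ_2)(I-iQ_2)^{-1}.
\]
Since $q\notin\sigma(Q_1)\subset[0,\|Q\|]$, the operator $Q_2$ is similar to
$Q_1\oplus q$. So $T_0$ is similar to a unitary operator and has the eigenvalue
$\lambda$. In cases (i) and (iii), $K'\cup\sigma(T_0)=K'\cup\{\lambda\}$. In case
(ii), by Weyl's theorem, $K'\cup\sigma(T_0)$ is the union of $K'\cup\{\lambda\}$ and
a countable subset of $\Gamma$. In every case $K'\cup\sigma(T_0)$ is negligible by
Lemma~\ref{easy}, and it differs from $K'$ by a $\mu$-null set.

The range of $Q_2-Q$ lies in a space of dimension at most $p$ that contains $e$, and
\[
T_0-U_0=2is\,(I-iQ)^{-1}(Q_2-Q)(I-iQ_2)^{-1}.
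\]
So $\|T_0-U_0\|\le C\delta$ for small $\delta$, and the range of $T_0-U_0$ lies in a
space $\mathcal L$ of dimension at most $p$ that contains the a.e.\ nonzero function
$(I-iQ)^{-1}e$. Let $A_0:\C^p\to L^2(\mu|K')$ be a partial isometry with range
$\mathcal L$, and let $B_0=A_0^*(T_0-U_0)$. Then $T_0=U_0+A_0B_0$. The row $a_0(x)$
and the column $b_0(x)$ that represent $A_0$ and $B_0$ satisfy $a_0(x)\ne0$ a.e.,
$\|a_0\|\le C$ and $\|b_0\|\le C\delta$.

Write $\C^r=\C^p\oplus\C^{k-1}\oplus\C^{r-p-k+1}$ and $\C^k=\C\oplus\C^{k-1}$. For
$x\in K'$ put
\[
a'(x)(u_1,u_2,u_3)=\big(a_0(x)u_1,\ \mu(K')^{-1/2}u_2\big),\qquad
b'(x)(f_1,f_2)=\big(b_0(x)f_1,0,0\big).
\]
This is a system with $T_{K'}=T_0\oplus U_0\oplus\dots\oplus U_0$. By
Lemma~\ref{crit} it is good and $\det W'(\lambda)=0$. A unitary change of
coordinates in $\C^r$ puts $v$ in the kernel of $W'(\lambda)$. Finally, multiply
$a'$ by $C\delta/\beta$ and divide $b'$ by the same number. Neither operation
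changes $T_{K'}$.
\end{proof}

\subsection{The induction}

Fix $\eps>0$ and put $\eps_n=2^{-n}\eps$. Fix a countable dense set $D\subset F$ that
contains no atom of $\mu$. Start with the empty system $(K_0,a_0,b_0)=(\emptyset,0,0)$
and with $\Lambda_0=\emptyset$. For $n\ge1$ we construct good systems
$(K_n,a_n,b_n)$, increasing finite sets $\Lambda_n\subset D\setminus K_n$, and finite
families $\cG_n$ of rational matrix functions with simple poles in $\Lambda_n$, with
the following properties.
\begin{enumerate}
\item[(I1)] $K_n\supset K_{n-1}$, $a_n=a_{n-1}$ on $K_{n-1}$,
$\mu(F\setminus K_n)<\eps_n$, and $\|b_n-b_{n-1}\|<\eps_n$.
\item[(I2)] $W_n$ and its derivative vanish at every point of $\Lambda_n$.
\item[(I3)] $\cG_n$ consists of a function $G_n$ with $G_n(\infty)=I$ and, for each
$\lambda\in\Lambda_{n-1}$, a function
$\big(\frac1{z-\lambda}-\frac1{z-\lambda'}\big)I$ with
$0<|\lambda-\lambda'|<\eps_n$. Moreover $\|a_nG\|<\eps_n$ for all $G\in\cG_n$.
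\item[(I4)] $\|(a_n-a_{n-1})f\|<\eps_n$ for $f=I$, for $f=(z-\lambda)^{-2}I$ with
$\lambda\in\Lambda_{n-1}$, and for $f\in\cG_1\cup\dots\cup\cG_{n-1}$.
\end{enumerate}

Suppose that stage $n-1$ is complete, and let $\tau>0$. We can choose a family
$\cG_n$ of the form in (I3), with poles in $D\setminus K_{n-1}$, whose total cost for
the system $(K_{n-1},a_{n-1},b_{n-1})$ is less than $\tau$. For $G_n$ this follows
from goodness, after moving the poles slightly. For the other functions the cost
tends to zero as $\lambda'\to\lambda$, because $W_{n-1}(\lambda)=0$.

Let $\Lambda_n$ be the union of $\Lambda_{n-1}$ and the poles of these functions. For
$\lambda\in\Lambda_n\setminus\Lambda_{n-1}$ put
\[
d_\lambda=\frac\tau{\#\Lambda_n}+\sum_{G\in\cG_n}|W_{n-1}(\lambda)\Res_\lambda G|,
\qquad\text{so that}\quad\sum_\lambda d_\lambda<2\tau .
\]

We treat these new points $\lambda$ one after another. Let $(K,a,b)$ denote the
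current system. If $W$ does not yet vanish to second order at $\lambda$, take
$v\ne0$ in the range of its first nonzero Taylor coefficient at $\lambda$. Form the
product with a system from Lemma~\ref{block} for $\lambda$, $v$ and
$\beta=\sqrt{d_\lambda}$. Since $\lambda\notin K$, the set $K'$ misses
$\Sigma\cup\Lambda_n$ when $\delta$ is small, so Lemma~\ref{cascade} applies. The
Taylor coefficient in question is multiplied on the left by $W'(\lambda)$, so its
rank drops. After at most $2r$ such multiplications, $W$ vanishes to second order at
$\lambda$. The zeros created earlier are preserved.

We estimate the effect of one multiplication. Here $o(1)$ refers to $\delta\to0$ with
the current system fixed.
\begin{itemize}
\item We have $|W'(\lambda)|\le C$, and $W'\to I$ uniformly outside every
neighbourhood of $\lambda$. So $|W(\lambda)\Res_\lambda G|$ is multiplied by at most
$C$, and the corresponding quantities at the other poles change by $o(1)$.
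\item The quantity $\|b-b_{n-1}\|^2$ increases by at most $d_\lambda+o(1)$, because
$b'$ is supported off $K$.
\item For $G\in\cG_n$ and $x\in K'$ we have
$W(x)G(x)=W(\lambda)\Res_\lambda G/(x-\lambda)+O(1)$. So $\|aG\|^2$ increases by
\[
\|a'WG\|^2\le Cd_\lambda^{-1}|W(\lambda)\Res_\lambda G|^2+o(1).
\]
\item Each function $f$ in (I4) is analytic at $\lambda$, so $\|a'Wf\|=o(1)$.
\end{itemize}
There are at most $2r\,\#\Lambda_n$ multiplications, and $\delta$ is chosen anew each
time. So the total of the errors $o(1)$ can be made as small as we please. In
particular we can ensure that $\sum_G|W(\lambda)\Res_\lambda G|\le Cd_\lambda$
throughout the treatment of $\lambda$. When all new points have been treated,
\[
\|b-b_{n-1}\|^2+\sum_{G\in\cG_n}\|aG\|^2\le2\tau+C\sum_\lambda d_\lambda\le C\tau,
\]
and (I4) holds. As $C$ depends only on $r$, we may choose $\tau$ at the outset so that
$C\tau<\eps_n^2$.

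It remains to make $\mu(F\setminus K)$ small. We have $\mu(\Sigma\setminus K)=0$ and
$\Lambda_n\subset\Sigma$. By Proposition~\ref{negl} there is a negligible set
$K'\subset F\setminus\Sigma$ with $\mu(F\setminus(K\cup K'))<\eps_n$. Form the product
with the good system $(K',a',0)$, where $a'(x)$ is a small positive multiple of the
coordinate projection $\C^r\to\C^{n(x)}$. This changes neither $b$ nor $W$. If the
multiple is small enough, the strict inequalities in (I3) and (I4) persist. This
completes stage $n$.

\subsection{The limit operator}

The sequences $a_n$ and $b_n$ converge in $L^2(\mu)$ to functions $a$ and $b$ of norm
less than $\eps$, and $a(x)$ is surjective for a.e.\ $x$. Let $R=AB$ and $T=U+R$. Then
$R$ has rank at most $r$ and trace norm less than $\eps^2$. By (I3) and (I4),
\begin{equation}\label{small}
\|aG\|\le2\eps_n\qquad(G\in\cG_n).
\end{equation}

Let $\lambda\in\Lambda=\bigcup\Lambda_n$. By (I4), $a_n/(x-\lambda)^j$ converges to
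$a/(x-\lambda)^j$ in $L^2(\mu)$ for $j=2$, and hence also for $j=1$. Define
$X_\lambda,Y_\lambda:\C^r\to H$ by
\[
X_\lambda u=\frac{a(x)u}{x-\lambda},\qquad Y_\lambda u=\frac{a(x)u}{(x-\lambda)^2}.
\]
Passing to the limit in (I2) gives $BX_\lambda=-I$ and $BY_\lambda=0$. Therefore
\begin{equation}\label{jordan}
(U-\lambda)X_\lambda=A,\qquad(T-\lambda)X_\lambda=0,\qquad
(T-\lambda)Y_\lambda=X_\lambda .
\end{equation}

\emph{The eigenvectors span $H$.} Let $\mathcal E$ be the closed span of the ranges
of the $X_\lambda$. By \eqref{small},
\[
Au+\sum_\lambda X_\lambda(\Res_\lambda G_n)u=aG_nu\to0 ,
\]
so $\ran A\subset\mathcal E$. By \eqref{jordan}, $\mathcal E$ is then invariant under
$U$. Since $\mu$ is singular, the polynomials are weak$^*$ dense in $L^\infty(\mu)$,
by the theorem of F.~and M.~Riesz. So $\mathcal E$ contains $\varphi(x)a(x)u$ for all
$\varphi\in L^\infty(\mu)$ and $u\in\C^r$. As $a(x)$ is surjective a.e., we get
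$\mathcal E=H$.

\smallskip
\emph{$T$ is mixing.} We use the familiar Jordan chain argument; compare
\cite[Chapter 2]{BM1}. If $f=X_\lambda u$ and $g=Y_\lambda u$, then
$T^ng=\lambda^ng+n\lambda^{n-1}f$. Hence
\[
f-\frac{\lambda g}n\to f,\quad T^n\Big(f-\frac{\lambda g}n\Big)\to0,\qquad
\frac g{n\lambda^{n-1}}\to0,\quad T^n\frac g{n\lambda^{n-1}}\to f .
\]
By linearity, for any $f_1,f_2$ in the dense span of these eigenvectors there are
vectors $h_n\to f_1$ with $T^nh_n\to f_2$. So $T$ is mixing. If $D$ consists of roots
of unity, this span consists of periodic points, and $T$ is chaotic.

\smallskip
\emph{$T$ is frequently hypercyclic.} We use the following theorem of Grivaux
\cite{Gr2}; see also \cite[Theorem 1.1]{BM2}. If, for every countable set
$Z\subset\T$, the eigenvectors of an operator with eigenvalues in $\T\setminus Z$ span
a dense subspace, then the operator is frequently hypercyclic.

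Let $\mathcal P$ be the closure of $\{(\lambda,X_\lambda):\lambda\in\Lambda\}$ in
$\T\times L(\C^r,H)$. By (I3) and \eqref{small}, the complete metric space
$\mathcal P$ has no isolated points. Each $(\lambda,X)\in\mathcal P$ satisfies
$TX=\lambda X$ and $(U-\lambda)X=A$. Since $a\ne0$ a.e., the second equation shows
that $\lambda$ is not an atom of $\mu$, and hence that $\lambda$ determines $X$. So
only countably many points of $\mathcal P$ have $\lambda\in Z$. The other points are
dense in $\mathcal P$ by Baire's theorem, so the corresponding eigenvectors span a
dense subspace of $\mathcal E=H$. This proves Theorem~\ref{T3} for $m<\infty$.

\subsection{Infinite multiplicity}\label{inf}

Write $H=\bigoplus_{j\ge1}L^2(\mu|\{n(x)\ge j\})$. Let $(O_i)$ be a countable base of
nonempty relatively open subsets of $F$. Using Proposition~\ref{negl}, choose
inductively pairwise disjoint compact sets $K_{ij}\subset O_i$ that are nowhere dense
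in $F$ and have positive measure. Over the set $\bigcup_iK_{ij}$, interchange the
first and the $j$th summands. This writes $U=\bigoplus U_j$, where each $U_j$ is
singular, has multiplicity one and has spectrum $F$.

Apply the construction to each $U_j$, with trace norms whose sum is small. We used
three spanning properties above: by eigenvectors that begin a Jordan chain of length
two, by eigenvectors with eigenvalues outside a countable set, and by periodic
eigenvectors. All three pass to the direct sum. This completes the proof of
Theorem~\ref{T3}, and with it the proof of Theorem~\ref{T1}. \qed

\section{Sharpness}\label{sharp}

\begin{proposition}\label{cantor}
Let $\mu$ be the image of the middle-thirds Cantor measure under $t\mapsto e^{it}$,
and let $U$ be multiplication by $x$ on $L^2(\mu)$. Then $U$ has a mixing perturbation
of rank two, but no hypercyclic perturbation of rank one.
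\end{proposition}

\begin{proof}
In view of Theorem~\ref{T3}, only the second assertion needs proof. Suppose that
$T=U+\langle\cdot,b\rangle a$ is hypercyclic. Then $b\neq0$, and $a\ne0$ a.e.\ by the
proof of Theorem~\ref{T2}(3). So $\psi=a\bar b$ is a nonzero element of $L^1(\mu)$. Put
\[
W(z)=1+\int\frac{\psi(x)}{x-z}\,d\mu(x).
\]
If $W(z)=0$ for some $z\notin\supp\mu$, then $b/(\bar x-\bar z)$ is an eigenvector of
$T^*$, which is impossible. We show that such a zero exists.

Let $d=\log2/\log3<1$. A disc of radius $s\le1$ centred on $\supp\mu$ has measure
comparable to $s^d$. Let $x_0$ be a Lebesgue point of $\psi$ with respect to $\mu$,
with $\psi(x_0)\ne0$. Let $\mu_n$ be the image of $2^n\mu$ under
$x\mapsto3^n(x-x_0)/(ix_0)$. Along a subsequence, $\mu_n$ converges vaguely to a
measure $\mu_\infty$ on $\mathbb R$ that obeys the same two-sided estimate for all
$s>0$. By the lower estimate, every compact set disjoint from $\supp\mu_\infty$ is
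eventually disjoint from $\supp\mu_n$.

Since $0<d<1$, the support of $\mu_\infty$ has a bounded complementary interval
$(p,q)$, and the integral $h(\zeta)=\int(t-\zeta)^{-1}d\mu_\infty(t)$ converges
absolutely off the support. On $(p,q)$ the function $h$ is real. It tends to $-\infty$
at $p$ and to $+\infty$ at $q$, by the lower estimate at these two points. So it has an
isolated zero $\zeta_0\in(p,q)$.

Along the subsequence, uniformly for $\zeta$ near $\zeta_0$,
\[
ix_0(2/3)^n\,W(x_0+ix_03^{-n}\zeta)\longrightarrow\psi(x_0)h(\zeta).
\]
Indeed, on bounded sets of the rescaled variable $t$ this follows from vague
convergence and the Lebesgue point property. The region $|t|>L$ contributes
$O(L^{d-1})$ uniformly in $n$, because $\int_{|x-x_0|<s}|\psi|\,d\mu=O(s^d)$. By
Hurwitz's theorem, $W$ has zeros off $\supp\mu$.
\end{proof}

\noindent\textbf{The trace class cannot be replaced by a larger Schatten class.}
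Consider the bilateral weighted shift $e_n\mapsto w_ne_{n-1}$, with $w_0=w_{-1}=1$ and
$w_n=1+1/n$ otherwise. It is hypercyclic by Salas' criterion \cite{Sa1}, since
$w_1\cdots w_n\to\infty$ and $w_{-1}\cdots w_{-n}\to0$. It differs from the unweighted
bilateral shift, which is absolutely continuous, by an operator that lies in every
Schatten class $S_p$ with $p>1$.

\medskip
\noindent\textbf{The hypothesis on isolated points cannot be dropped.}
The diagonal operator $U=\operatorname{diag}(e^{i/\sqrt n})$ is singular and has
multiplicity one. Suppose that $T=U+R$ were hypercyclic with $R$ of trace class. Since
$T^*$ has no eigenvalues, $\sigma(T)=\{1\}$. So $V=i(I-T)(I+T)^{-1}$ is compact and
quasinilpotent, and it differs from the self-adjoint operator $i(I-U)(I+U)^{-1}$ by a
trace class operator. A compact quasinilpotent operator with Hilbert--Schmidt imaginary
part is Hilbert--Schmidt (Sakhnovich's theorem, see \cite{GK}). Hence $I-U$ would be
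Hilbert--Schmidt, which it is not.

\begin{thebibliography}{99}\small
\itemsep=0pt
\bibitem{ARS} A.~Aleman, S.~Richter and C.~Sundberg, Nontangential limits in
$P^t(\mu)$-spaces and the index of invariant subspaces, \emph{Ann. of Math.} 169
(2009), 449--490.
\bibitem{An} S.~Ansari, Hypercyclic and cyclic vectors, \emph{J. Funct. Anal.} 128
(1995), 374--383.
\bibitem{BKL} A.~Baranov, V.~Kapustin and A.~Lishanskii, On hypercyclic rank one
perturbations of unitary operators, \emph{Math. Nachr.} 292 (2019); arXiv:1711.09479.
\bibitem{BL} A.~Baranov and A.~Lishanskii, On S.~Grivaux' example of a hypercyclic rank
one perturbation of a unitary operator, \emph{Arch. Math.} 104 (2015), 223--235.
\bibitem{BM1} F.~Bayart and \'E.~Matheron, \emph{Dynamics of Linear Operators},
Cambridge University Press, 2009.
\bibitem{BM2} F.~Bayart and \'E.~Matheron, Mixing operators and small subsets of the
circle, \emph{J. Reine Angew. Math.} 715 (2016); arXiv:1112.1289.
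\bibitem{Bo} P.~Bourdon, Orbits of hyponormal operators, \emph{Michigan Math. J.} 44
(1997), 345--353.
\bibitem{Er} P.~Erd\H os, On a lemma of Littlewood and Offord, \emph{Bull. Amer. Math.
Soc.} 51 (1945), 898--902.
\bibitem{GK} I.~Gohberg and M.~Krein, \emph{Theory and Applications of Volterra
Operators in Hilbert Space}, American Mathematical Society, 1970.
\bibitem{Gr1} S.~Grivaux, A hypercyclic rank one perturbation of a unitary operator,
\emph{Math. Nachr.} 285 (2012); arXiv:1010.3598.
\bibitem{Gr2} S.~Grivaux, A new class of frequently hypercyclic operators,
\emph{Indiana Univ. Math. J.} 60 (2011).
\bibitem{GJWZ} K.~Guo, C.~Jiang, P.~Wang and Z.~Zhu, Invariant subspace problem for
trace-class perturbations of subnormal operators, arXiv:2611.28933 (2026).
\bibitem{HW} H.~Hilden and L.~Wallen, Some cyclic and non-cyclic vectors of certain
operators, \emph{Indiana Univ. Math. J.} 23 (1973/74), 557--565.
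\bibitem{Sa1} H.~Salas, Hypercyclic weighted shifts, \emph{Trans. Amer. Math. Soc.} 347
(1995), 993--1004.
\bibitem{Sa2} H.~Salas, Supercyclicity and weighted shifts, \emph{Studia Math.} 135
(1999), 55--74.
\bibitem{Sh} S.~Shkarin, A hypercyclic finite rank perturbation of a unitary operator,
\emph{Math. Ann.} 348 (2010), 379--393.
\bibitem{To1} X.~Tolsa, Painlev\'e's problem and the semiadditivity of analytic capacity,
\emph{Acta Math.} 190 (2003), 105--149.
\bibitem{To2} X.~Tolsa, \emph{Analytic Capacity, the Cauchy Transform, and
Non-homogeneous Calder\'on--Zygmund Theory}, Birkh\"auser, 2014.
\bibitem{Vo} D.~Voiculescu, A note on quasitriangularity and trace-class
self-commutators, \emph{Acta Sci. Math. (Szeged)} 42 (1980), 195--199.
\end{thebibliography}
\end{document}
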